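\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sl}{\operatorname{Sl}}

\title{The finite Rogers semilattices of the Ershov hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D45, 03D55}

\begin{document}

\begin{abstract}
Khutoretskii proved in 1971 that a computable family of c.e.\ sets has
either one or infinitely many computable numberings, up to equivalence.
Badaev and Lempp left open whether the same holds for families of
d.c.e.\ sets. We show that it does not, and we classify the finite
possibilities. At every level of the Ershov hierarchy from the second
on, finite or transfinite, a finite upper semilattice is a Rogers
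semilattice if and only if all its principal filters are distributive
lattices. In particular, every positive finite cardinality and every
finite distributive lattice occurs. Thus Selivanov's theorem that a
nontrivial Rogers semilattice is never a lattice also fails at all
these levels.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{numbering} of a family $\cS$ of subsets of $\omega$ is a
surjection $\pi:\omega\to\cS$. We write $\pi\le\nu$ if $\pi=\nu\circ h$
for some total computable $h$. For a class $\Gamma$ of sets, $\pi$ is
\emph{$\Gamma$-computable} if
$\{\langle n,x\rangle:x\in\pi(n)\}\in\Gamma$. For the classes considered
here, the $\Gamma$-computable numberings of $\cS$, modulo mutual
reducibility, form an upper semilattice, the \emph{Rogers semilattice}
of $\cS$. The join is given by $(\pi\oplus\nu)(2n)=\pi(n)$ and
$(\pi\oplus\nu)(2n+1)=\nu(n)$.

We write $\cR_a(\cS)$ for this semilattice when $\Gamma$ is the level
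$\Sigma^{-1}_a$ of the Ershov hierarchy, where $a\in\cO$ is a notation
for the ordinal $|a|$. Level $1$ consists of the c.e.\ sets, and level
$2$ of the differences of c.e.\ sets (d.c.e.\ sets).

\subsection*{Previous results}
Two basic questions, going back to Ershov, ask how many elements a
Rogers semilattice can have and whether it can be a lattice. For
families of c.e.\ sets, a Rogers semilattice with more than one element
is infinite (Khutoretskii \cite{Kh}) and is not a lattice (Selivanov
\cite{Se}). Goncharov and Sorbi \cite{GS} obtained the same conclusions
for the classes $\Sigma^0_n$ with $n\ge2$.

Badaev and Lempp \cite{BL} showed that Khutoretskii's method does not
extend to d.c.e.\ sets. They built a family whose Rogers semilattice at
level $2$ is partitioned into a principal ideal and a principal filter,
and they left open whether Khutoretskii's theorem itself fails there.
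Ng, Bazhenov, Kalmurzayev and Nurlanbek \cite{NBKN} proved the ``one or
infinitely many'' dichotomy for \emph{finite} families at every finite
level. They also gave a sufficient condition for infinitude, which shows
that the Badaev--Lempp semilattice is infinite. To our knowledge these
are the best previous results on the problem, and no finite Rogers
semilattice with more than one element was known at any level of the
hierarchy.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $a\in\cO$ with $|a|\ge2$, and let $U$ be a nonempty finite upper
semilattice. The following are equivalent.
\begin{enumerate}
\item[(i)] $U\cong\cR_a(\cS)$ for some family $\cS$ of $\Sigma^{-1}_a$
sets.
\item[(ii)] For every $u\in U$, the lattice $\{v\in U:v\ge u\}$ is
distributive.
\end{enumerate}
\end{theorem}

\begin{corollary}
At every level $\Sigma^{-1}_a$ with $|a|\ge2$, and in particular for
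d.c.e.\ sets, the following hold.
\begin{enumerate}
\item For every $k\ge1$, some family has exactly $k$ computable
numberings up to equivalence.
\item A finite lattice is a Rogers semilattice if and only if it is
distributive.
\item For every $k\ge1$, some family has exactly $k+1$ computable
numberings up to equivalence, of which exactly $k$ are minimal.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a $k$-element chain, to the given
lattice, and to a $k$-element antichain with a greatest element
adjoined.
\end{proof}

\subsection*{The method and its sources}
Our method resembles an idea of Cintioli \cite{Ci}, who used it to
count the finite-one degrees inside a many-one degree. There the degree
of a pullback along a computable surjection is controlled by a
\emph{profile}: a $\Sigma^0_2$ set $N$ records where a computable
process acts only finitely often. Each requirement contributes at most
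one finite piece to $N$, and markers are kept outside $N$.

We use a similar profile to control equality in a numbering $\nu$.
For each potential numbering, a process puts questions to its indices,
one at a time. If it really numbers our family, the process acts
infinitely often, and the answers give a reduction to $\nu$. If the
process stops, its last question enters $N$ and permanently separates
some indices of $\nu$. The indices of $\nu$ are vectors, and each
question concerns one coordinate. The role of the markers is played by
coordinates that $N$ does not expose. In contrast to \cite{Ci}, the set
$N$ is generated by the opponents, and the markers are obtained by
counting. No theorem of \cite{Ci} is needed.

Three other ingredients have precedents. Exhausting an opponent's mind
changes is a standard device in this area; see \cite{BL,BMS}. Hiding a
value as a sum of coordinates is additive secret sharing. The
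requirements of Section~\ref{sec:blocks} adapt those used to build a
c.e.\ equivalence relation in which every c.e.\ set meeting infinitely
many classes meets all classes; see \cite{AS}.

\section{Preliminaries and the necessary condition}

Fix $a\in\cO$ with $|a|\ge2$. A sequence $(\pi(n))_{n\in\omega}$ of sets
is $\Sigma^{-1}_a$-computable if there are total computable functions
$f(n,x,s)\in\{0,1\}$ and $\gamma(n,x,s)$ such that
\begin{itemize}
\item $f(n,x,0)=0$ and $\gamma(n,x,0)=a$;
\item $\gamma(n,x,s+1)\le_{\cO}\gamma(n,x,s)$, with strict inequality if
$f(n,x,s+1)\ne f(n,x,s)$;
\item $\pi(n)(x)=\lim_s f(n,x,s)$.
\end{itemize}
We identify sets with their characteristic functions, and call $\gamma$
the \emph{counter}. For finite $|a|$, the definition says that
$f(n,x,\cdot)$ starts at $0$ and changes at most $|a|$ times.

There is a uniformly computable list $(f_e,\gamma_e)_{e\in\omega}$ of
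such pairs whose limits $\pi_e$ include all $\Sigma^{-1}_a$-computable
sequences. Indeed, $\le_{\cO}$ is c.e.\ on the notations $\le_{\cO}a$.
Given a pair of partial computable functions, we start from the values
$(0,a)$ for each $n,x$. We pass to the next pair of values only when it
has converged and the required inequality has been verified. We arrange
that $f_0$ is identically $0$.

As usual, $W_k$ and $\varphi_k$ are the $k$th c.e.\ set and the $k$th
partial computable function. For a given c.e.\ set $X$, we write $X[s]$
for the finite part enumerated by stage $s$, with $X[0]=\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
This is the usual splitting argument for numberings (cf.\ \cite{Er}). A
principal filter of a finite upper semilattice is a lattice. Let
$\alpha\le\beta,\delta_0,\delta_1$ be $\Sigma^{-1}_a$-computable
numberings of $\cS$, and let $h$ reduce $\beta$ to
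$\delta_0\oplus\delta_1$. For $t\in\{0,1\}$ put $\beta_t(n)=\beta(n)$ if
$h(n)\equiv t\pmod 2$, and $\beta_t(n)=\alpha(0)$ otherwise.

Then $\alpha\oplus\beta_t$ is a $\Sigma^{-1}_a$-computable numbering of
$\cS$ that lies above $\alpha$ and below both $\beta$ and $\delta_t$.
The join of these two numberings is equivalent to $\beta$. So in the
filter above $\alpha$, the inequality $b\le d_0\vee d_1$ implies
$b=(b\wedge d_0)\vee(b\wedge d_1)$. This is equivalent to
distributivity.
\end{proof}

For the converse we use the following representation.

\begin{lemma}\label{lem:rep}
Suppose that $U$ satisfies (ii). Then there are a finite poset $P$ and a
family $\cU$ of nonempty down-sets of $P$ such that
$U\cong(\cU,\subseteq)$, and every down-set that contains a member of
$\cU$ belongs to $\cU$.
\end{lemma}

\begin{proof}
Let $M$ be the set of elements of $U$ with exactly one upper cover, and
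let $M_u=\{m\in M:m\ge u\}$. Then $M_u$ is the set of meet-irreducible
elements of the distributive lattice $[u,1]$. By Birkhoff's
representation theorem, $v\mapsto M_v$ is a bijection from $[u,1]$ onto
the set of up-sets of $M_u$.

Clearly $u\le v$ implies $M_v\subseteq M_u$. Conversely, if
$M_v\subseteq M_u$, then $M_{u\vee v}=M_u\cap M_v=M_v$. Injectivity on
$[v,1]$ gives $u\vee v=v$. Now let $P$ be $M$ with a new least element
adjoined, and let $\cU=\{P\setminus M_u:u\in U\}$.
\end{proof}

\section{A profile lemma}\label{sec:profile}

This section contains all the work with mind changes. Let $\Omega$ be an
infinite computable set, identified computably with $\omega$.

\begin{lemma}[Profile lemma]\label{lem:profile}
Let $(H_k)_{k\in\omega}$ and $(K_{e,i,c})_{e,i\in\omega,\,c\in\Omega}$
be uniformly c.e.\ subsets of $\Omega$, with
$\bigcup_cK_{e,i,c}=\Omega$ for all $e,i$. Then there are a
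$\Sigma^{-1}_a$-computable sequence $(\nu(u))_{u\in\Omega}$ and a
$\Sigma^0_2$ set $N\subseteq\omega^2$, containing at most one pair
$(e,i)$ for each $e$, with the following properties.

Call the sets $H_k$, and the sets $K_{e,i,c}$ with $(e,i)\in N$,
\emph{basic}. A \emph{neighbourhood} of $z$ is a finite intersection of
basic sets containing $z$.
\begin{enumerate}
\item[(P1)] $\nu(u)=\nu(v)$ if and only if $u$ and $v$ belong to the
same basic sets.
\item[(P2)] If $\pi_e(\omega)\subseteq\nu(\Omega)$ and $G$ is basic,
then $\{n:\pi_e(n)\in\nu(G)\}$ is c.e.
\item[(P3)] If $\pi_e(\omega)\subseteq\nu(\Omega)$, there is a total
computable $c_e:\omega^2\to\Omega$ such that, whenever
$\pi_e(n)=\nu(z)$ and $i\in\omega$, every neighbourhood of $z$ meets
$K_{e,i,c_e(n,i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the natural numbers computably and without repetition as
\emph{test labels} $\kappa(e,n,r)$ and \emph{session labels}
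$\sigma(e,n,i,l,c)$. A label $x$ whose first two arguments are $e,n$ is
\emph{shown by stage $s$} if $f_e(n,x,t)=1$ for some $t\le s$.

\medskip\noindent\emph{Sessions.}
For each $e$ we run sessions $(e,0),(e,1),\dots$ one after another.
Session $(e,0)$ starts at stage $1$. If session $(e,m)$ ends at stage
$s$, then session $(e,m+1)$ starts at stage $s+1$. A session is
\emph{active} from the stage at which it starts through the stage at
which it ends, or forever if it does not end. We write
$m=\langle n,i,l\rangle$, using a computable bijection that is strictly
increasing in $l$.

Along with the sessions we define uniformly c.e.\ sets $G_r$ through
decidable increasing approximations. Put $G_{2k}[s]=H_k[s]$. For
$m=\langle n,i,l\rangle$, put
\[
G_{2\langle e,m,c\rangle+1}[s]=
\begin{cases}
\emptyset&\text{if session $(e,m)$ has not started by stage $s$},\\
K_{e,i,c}[s]&\text{if it is active at stage $s$},\\
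\Omega&\text{if it ended before stage $s$}.
\end{cases}
\]

An active session $(e,\langle n,i,0\rangle)$ ends at stage $s$ if
$\sigma(e,n,i,0,c)$ is shown by stage $s$ for some $c\le s$. We then
define $c_e(n,i)$ to be the least such $c$.

When a session $(e,\langle n,i,l\rangle)$ with $l\ge1$ is active,
$c=c_e(n,i)$ is already defined. This session ends at stage $s$ if both
of the following hold.
\begin{enumerate}
\item[(E1)] The label $\sigma(e,n,i,l,c)$ is shown by stage $s$.
\item[(E2)] Some $u\in K_{e,i,c}[s]$ belongs to $G_r[s]$ for every
$r\le l$ such that $\kappa(e,n,r)$ is shown by stage $l$.
\end{enumerate}
All of this is a computable recursion on $s$. Let
\[
N=\{(e,i):\text{some session $(e,\langle n,i,l\rangle)$ starts and never
ends}\}.
\]
This set is $\Sigma^0_2$ and contains at most one pair for each $e$.
Every basic set is one of the $G_r$. Every $G_r$ is basic, empty, or
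equal to $\Omega$.

\medskip\noindent\emph{The sequence $\nu$.}
We define an approximation $g(u,x,s)$ to $\nu(u)(x)$. For a test label
$x=\kappa(e,n,r)$, let
\[
g(u,x,s)=
\begin{cases}
1&\text{if }u\in G_r[s],\\
1-f_e(n,x,s)&\text{if $u\notin G_r[s]$ and $x$ is shown by stage $s$},\\
0&\text{otherwise.}
\end{cases}
\]
For a session label $x=\sigma(e,n,i,l,c)$, let
\[
g(u,x,s)=
\begin{cases}
1&\text{if $(e,\langle n,i,l\rangle)$ is active at $s$ and }
u\in K_{e,i,c}[s],\\
1-f_e(n,x,s)&\text{if $(e,\langle n,i,l+1\rangle)$ is active at $s$, }
c=c_e(n,i),\ u\notin K_{e,i,c}[s],\\
0&\text{otherwise.}
\end{cases}
\]
In both cases $g(u,x,0)=0$.

\medskip\noindent\emph{The sequence $\nu$ is
$\Sigma^{-1}_a$-computable.}
Fix $u$ and $x$, and write $g(s)=g(u,x,s)$ and $f(s)=f_e(n,x,s)$. Call a
stage \emph{direct} if the first clause of the definition applies, and
\emph{opposing} if the second applies. The stages of each kind form an
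interval. The label $x$ is shown by any opposing stage. For a session
label this holds because session $(e,\langle n,i,l\rangle)$ has ended
and $c=c_e(n,i)$.

The value of $g$ is $0$ until a direct or an opposing stage occurs. So,
by the time $g$ first changes, we know which of the following cases
holds.

\emph{A direct stage comes first.} Then $u$ has entered the relevant set
$G_r$ or $K_{e,i,c}$, and no later stage is opposing. Hence $g$ changes
at most twice. At these changes we lower the counter to the notations
for $1$ and $0$, respectively. This uses $|a|\ge2$.

\emph{An opposing stage $s_1$ comes first.} Then $g=0$ before $s_1$, and
$g=1-f$ on the opposing interval. After that interval $g$ is constant,
with value $1$ for a test label and $0$ for a session label. Let
$\#g(s)$ and $\#f(s)$ count the changes up to stage $s$. If $f(s_1)=1$,
then $\#g(s_1)=0$ and $\#f(s_1)\ge1$. If $f(s_1)=0$, then $\#g(s_1)=1$
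and $\#f(s_1)\ge2$, because $x$ has been shown. Thus $\#g\le\#f-1$ on
the opposing interval, and $\#g\le\#f$ at all stages. When $g$ changes
for the $t$th time, $f$ has therefore already changed $t$ times. We set
our counter to the value that $\gamma_e(n,x,\cdot)$ took at the $t$th
change of $f$. These values are below $a$ and strictly decrease with
$t$.

In both cases we leave the counter unchanged at all other stages. This
defines a computable counter for $g$.

\medskip\noindent\emph{Proof of (P1).}
The value of $\nu(u)$ at $\kappa(e,n,r)$ depends on $u$ only through
whether $u\in G_r$. Its value at $\sigma(e,n,i,l,c)$ is $0$ unless one
of the two sessions in the definition is active forever. In that case
$(e,i)\in N$, and the value depends on $u$ only through whether
$u\in K_{e,i,c}$. So points lying in the same basic sets have the same
image. Conversely, since $f_0=0$, we have $\kappa(0,0,r)\in\nu(u)$ if
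and only if $u\in G_r$.

\medskip\noindent\emph{Proof of (P2).}
Suppose that $\pi_e(n)=\nu(z)$. We claim that
\begin{equation}\label{eq:test}
\kappa(e,n,r)\text{ is eventually shown}\iff z\in G_r.
\end{equation}
If $z\in G_r$, the label belongs to $\nu(z)=\pi_e(n)$, so it is shown.
If it is shown and $z\notin G_r$, then $\nu(z)$ and $\pi_e(n)$ take
opposite values at it, which is impossible. By (P1), $z\in G_r$ is
equivalent to $\nu(z)\in\nu(G_r)$. So \eqref{eq:test} gives (P2).

\medskip\noindent\emph{Proof of (P3).}
Assume $\pi_e(\omega)\subseteq\nu(\Omega)$. We first show that every
session of $e$ ends. Suppose that $(e,\langle n,i,l\rangle)$ starts and
never ends, and choose $z$ with $\pi_e(n)=\nu(z)$.

If $l=0$, choose $c$ with $z\in K_{e,i,c}$. Then $\sigma(e,n,i,0,c)$
belongs to $\nu(z)$. So it is shown and the session ends, a
contradiction.

If $l\ge1$, put $c=c_e(n,i)$. For every $u\notin K_{e,i,c}$, the sets
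$\nu(u)$ and $\pi_e(n)$ take opposite values at $\sigma(e,n,i,l-1,c)$.
Hence $z\in K_{e,i,c}$. It follows that $\sigma(e,n,i,l,c)\in\nu(z)$, so
(E1) holds at all large stages. By \eqref{eq:test}, (E2) holds at all
large stages with $u=z$. Again the session ends, a contradiction.

Thus $c_e$ is total computable. Now let $\pi_e(n)=\nu(z)$, and let
$G_{r_1}\cap\dots\cap G_{r_t}$ be a neighbourhood of $z$. By
\eqref{eq:test}, we can choose $l\ge\max(1,r_1,\dots,r_t)$ such that
$\kappa(e,n,r_1),\dots,\kappa(e,n,r_t)$ are all shown by stage $l$.
Session $(e,\langle n,i,l\rangle)$ ends, and its witness for (E2) lies
both in this neighbourhood and in $K_{e,i,c_e(n,i)}$.
\end{proof}

\section{Blocks and arrows}\label{sec:blocks}

Fix $U$ satisfying (ii), and take $P$ and $\cU$ from
Lemma~\ref{lem:rep}. A \emph{clause} is a subset of $P$ that meets every
member of $\cU$. Clauses are nonempty, and $P$ is a clause. For every
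down-set $D$ of $P$,
\begin{equation}\label{eq:clause}
D\in\cU\iff D\text{ meets every clause}.
\end{equation}
Indeed, if $D\notin\cU$, then $D$ contains no member of $\cU$, so
$P\setminus D$ is a clause.

Let $C_0,C_1,\dots$ be a periodic sequence listing all the clauses. Put
\[
m_j=|C_j|,\qquad d_j=(|P|+1)j+1,\qquad
B_j=\{j\}\times(\mathbb Z/m_j\mathbb Z)^{d_j},\qquad
\Omega=\bigcup_jB_j.
\]
We call $B_j$ the \emph{block} of index $j$, and write $v(i)$, for
$i<d_j$, for the coordinates of $v\in B_j$. The \emph{slice} through $v$
at coordinate $i$ is
\[
\Sl_i(v)=\{u\in B_j:u(i)=v(i)\}.
\]
Fix bijections $\theta_j:\mathbb Z/m_j\mathbb Z\to C_j$, computably in
$j$. The \emph{type} of $v\in B_j$ is
\[
\tau(v)=\theta_j\Bigl(\sum_{i<d_j}v(i)\Bigr)\in P.
\]
By resetting any one prescribed coordinate of $v$, we can obtain a point
of any type in $C_j$.

\subsection*{Drawing the arrows}
The following computable construction is independent of
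Section~\ref{sec:profile}. Initially all blocks are \emph{live}. At each
stage we may \emph{retire} one live block $B_j$. In doing so we draw one
arrow $x_j\to y_j$, from a point $x_j\in B_j$ to a point $y_j$ in a live
block of smaller index. That block is the \emph{parent} of $B_j$. Let
$\rho_s(u)$ be the point reached from $u$ by following, as far as
possible, the arrows drawn before stage $s$.

There is one requirement for each pair $(k,y)$ such that $y\in B_{j'}$
for some $j'>k$. List these pairs effectively without repetition. The
$q$th requirement $(k,y)$, with $y\in B_{j'}$, \emph{needs attention} at
stage $s$ if it has not yet acted, $B_{j'}$ is live, and there is
$w\in W_k[s]$ such that
\[
\rho_s(w)\text{ lies in a live block }B_j,\qquad j>\max(j',2^q),\qquad
\tau(\rho_s(w))\ge\tau(y).
\]
At stage $s$, the requirement with the least number $q\le s$ that needs
attention, if there is one, \emph{acts}. It takes the least such $w$ and
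retires $B_j$, with $x_j=\rho_s(w)$ and $y_j=y$.

\medskip

Let $T(u)$ be the set of points reachable from $u$ along arrows,
including $u$ itself. It is finite, it is c.e.\ uniformly in $u$, and it
meets each block at most once. Let $\rho(u)$ be its last point. Then
$\tau(\rho(u))\le\tau(u)$. The relation $\rho(u)=\rho(v)$ is c.e., since
it is equivalent to $T(u)\cap T(v)\ne\emptyset$.

A block that is never retired is \emph{permanent}, and so are its
points. A point $z$ is \emph{terminal} if $\rho(z)=z$. The terminal
points are the permanent points together with the members of the c.e.\
set
\[
Z=\bigcup\{B_j\setminus\{x_j\}:B_j\text{ is retired}\}.
\]

\begin{lemma}\label{lem:arrows}\leavevmode
\begin{enumerate}
\item[(a)] Each clause equals $C_j$ for infinitely many permanent blocks
$B_j$. In particular, there are infinitely many permanent points of each
type.
\item[(b)] Under the parent relation, the blocks form a forest of finite
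trees whose roots are the permanent blocks. In particular, $\rho$ is
finite-to-one.
\item[(c)] If $W$ is c.e.\ and $\rho(W)$ contains infinitely many
permanent points of type $p$, then $\rho(W)$ contains all but finitely
many permanent points of type $\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $q$th requirement retires at most one block, whose index exceeds
$2^q$. So the indices of retired blocks have density zero, whereas each
clause occurs periodically. For the second assertion use the clause $P$.

(b) A parent has smaller index than its child, so every block leads to a
permanent root. A block $B_{j'}$ has at most $j'|B_{j'}|$ children, at
most one for each requirement $(k,y)$ with $y\in B_{j'}$. When a block
is retired it has finitely many descendants, all of them retired. A
retired block acquires no new children, so this set of descendants is
final. Thus a root has finitely many children, each with finitely many
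descendants.

(c) Let $W=W_k$, and let $y\in B_{j'}$ be permanent, with $j'>k$ and
$\tau(y)\le p$. By hypothesis, $\rho(W)$ has permanent points of type
$p$ in blocks of arbitrarily large index. So if the requirement $(k,y)$
never acted, it would need attention at all large stages. This is
impossible, because each earlier requirement acts at most once. Hence it
acts, using some $w\in W$. Since $y$ is permanent, $\rho(w)=y$.
\end{proof}

\section{The family and its greatest numbering}

We now specify the sets to which we apply the profile lemma.

\subsection*{Marked coordinates}
For each $j$ and $p\in C_j$, choose computably a point $v_{j,p}\in B_j$
of type $p$. For each $k<j$, wait until $\varphi_k(v_{j,p})$ converges
and $T(\varphi_k(v_{j,p}))$ is seen to contain a point
$u\in B_j\setminus\{v_{j,p}\}$. There is at most one such $u$. If it
appears, \emph{mark} the least coordinate of $B_j$ at which $u$ and
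$v_{j,p}$ differ. Being marked is a c.e.\ property, and $B_j$ has at
most $|P|j$ marked coordinates.

\subsection*{The sets $H_k$}
For nonempty $A\subseteq B_j$, let $A^*=\rho^{-1}(A)$ if $B_j$ is
permanent, and $A^*=\Omega$ otherwise. These sets are uniformly c.e.:
enumerate the points $u$ with $T(u)\cap A\neq\emptyset$, and enumerate
everything if $B_j$ is retired. Let $(H_k)$ be a uniformly c.e.\ list of
the following sets:
\begin{itemize}
\item $B_j^*$, for every $j$;
\item $\Sl_i(v)^*$, for $v\in B_j$ and $i$ a marked coordinate of $B_j$;
\item $\rho^{-1}(z)=\{u:z\in T(u)\}$, for $z\in Z$.
\end{itemize}

\subsection*{The sets $K_{e,i,c}$}
Partition each block $B_j$ into \emph{$(e,i)$-cells} as follows. If
$j>e$ and $i<d_j$, the cells are the slices at coordinate $i$. Otherwise
the whole block is one cell.

Define $L_{e,i}(c)$, for $c\in B_j$, by recursion on $j$. Let $A$ be the
$(e,i)$-cell of $c$, and put
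\[
L_{e,i}(c)=
\begin{cases}
A\cup L_{e,i}(y_j)&\text{if $B_j$ is retired and }x_j\in A,\\
A&\text{otherwise.}
\end{cases}
\]
These sets are uniformly c.e. By induction on $j$, the set
$L=L_{e,i}(c)$ has the following properties.
\begin{enumerate}
\item[(L1)] It contains $c$ and is closed under following arrows. It
meets only blocks on the path from the block of $c$ to its root.
\item[(L2)] Its intersection with any block is empty or a single
$(e,i)$-cell.
\item[(L3)] If it meets $B_h$ and also a block of smaller index, then
$B_h$ is retired and $x_h\in L$.
\end{enumerate}
Put
\[
K_{e,i,c}=\rho^{-1}(L_{e,i}(c))=\{u:T(u)\cap L_{e,i}(c)\ne\emptyset\}.
\]
The two descriptions agree by (L1). These sets are uniformly c.e., and
$c\in K_{e,i,c}$.

\subsection*{The family}
Apply Lemma~\ref{lem:profile} to obtain $\nu$ and $N$, and let
\[
\cS=\nu(\Omega).
\]
Call a coordinate $i<d_j$ of a permanent block $B_j$ \emph{exposed} if
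it is marked, or if $(e,i)\in N$ for some $e<j$. At most $|P|j+j=d_j-1$
coordinates are exposed. Therefore
\begin{equation}\label{eq:free}
\text{every permanent block has an unexposed coordinate.}
\end{equation}
For $z\in Z$, let $[z]=\{z\}$. For a permanent point $z$, let $[z]$ be
the set of points in its block that agree with $z$ at all exposed
coordinates.

\begin{lemma}\label{lem:equal}
For every terminal $z$, the set $\rho^{-1}([z])$ is a neighbourhood of
$z$, and
\[
\nu(u)=\nu(z)\iff\rho(u)\in[z].
\]
In particular, $\nu(u)=\nu(\rho(u))$ for all $u$.
\end{lemma}

\begin{proof}
If $z\in Z$, then $\rho^{-1}([z])$ is basic. If $z\in B_j$ is permanent,
then $\rho^{-1}([z])$ is the intersection of the following finitely many
basic sets:
\begin{itemize}
\item $B_j^*$;
\item $\Sl_i(z)^*$, for marked $i$;
\item $K_{e,i,z}=\rho^{-1}(\Sl_i(z))$, for $(e,i)\in N$ with $e<j$ and
$i<d_j$.
\end{itemize}
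This proves the first assertion. With (P1), it also proves the
implication from left to right.

Every basic set has the form $\rho^{-1}(Y)$, where the intersection of
$Y$ with each permanent block is empty, the whole block, or a slice at
an exposed coordinate. For the $H_k$ this is immediate. For $K_{e,i,c}$
with $(e,i)\in N$ it follows from (L2). Hence membership in each basic
set is constant on $\rho^{-1}([z])$, and (P1) gives the other
implication.
\end{proof}

\begin{lemma}\label{lem:greatest}
Every $\Sigma^{-1}_a$-computable numbering of $\cS$ is reducible to
$\nu$.
\end{lemma}

\begin{proof}
Let the numbering be $\pi_e$, and take $c_e$ from (P3). Let $F$ be the
union of all blocks in trees whose root has index at most $e$. This set
is finite by Lemma~\ref{lem:arrows}(b). Our reduction uses finitely much
nonuniform information about $F$.

Given $n$, put $L_i=L_{e,i}(c_e(n,i))$. For the verification, choose a
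terminal $z$ with $\pi_e(n)=\nu(z)$. By (P3) and Lemma~\ref{lem:equal},
the set $\rho^{-1}([z])$ meets $\rho^{-1}(L_i)$. Thus
\begin{equation}\label{eq:meet}
[z]\cap L_i\ne\emptyset\qquad\text{for every }i.
\end{equation}
By (L1), the blocks of $c_e(n,0)$ and $z$ lie in the same tree. So
$z\in F$ if and only if $c_e(n,0)\in F$, and we can decide the latter.

\medskip\noindent\emph{Case 1: $c_e(n,0)\in F$.}
For each terminal $z'\in F$, the set $\{n':\pi_e(n')=\nu(z')\}$ is c.e.
Indeed, by Lemma~\ref{lem:equal} and (P1), it is a finite intersection
of the sets in (P2). Enumerate these finitely many sets until $n$
appears in one of them, and output the corresponding $z'$.

\medskip\noindent\emph{Case 2: $c_e(n,0)\notin F$.}
Let $B_j$ be the block of $c_e(n,0)$. Enumerate
\[
I=\bigcap_{i<d_j}L_i
\]
and output the first point found. We show that a point is found and that
it is correct. Every block $B_h$ that meets $L_0$ satisfies $e<h\le j$.
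So $d_h\le d_j$, and for $i<d_h$ the $(e,i)$-cells of $B_h$ are its
slices at coordinate $i$.

First, $I$ contains a point $z'\in[z]$. If $z\in Z$, then $z\in I$ by
\eqref{eq:meet}. Otherwise $z$ lies in a permanent block $B_h$, which
meets $L_0$. Choose $z_i\in[z]\cap L_i$ for each $i<d_j$, and define
$z'\in B_h$ by
\[
z'(i)=z_i(i)\qquad(i<d_h).
\]
At an exposed coordinate $i$ we have $z'(i)=z_i(i)=z(i)$, so $z'\in[z]$.
For every $i<d_j$, the point $z'$ lies in the $(e,i)$-cell of $z_i$;
when $i\ge d_h$, that cell is all of $B_h$. Hence $z'\in I$ by (L2).

Second, $I$ contains at most one terminal point. By (L2), two points of
$I$ in the same block agree at every coordinate. So $I$ has at most one
point in each block. If $I$ meets $B_h$ and also a block of smaller
index, then $x_h\in I$ by (L3). The only point of $I$ in $B_h$ is then
$x_h$, which is not terminal. So a terminal point of $I$ must be the
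unique point of $I$ in the block of least index that $I$ meets.

Finally, $I$ is closed under following arrows. So every $u\in I$ has
$\rho(u)\in I$, and therefore $\rho(u)=z'$. By Lemma~\ref{lem:equal},
$\nu(u)=\nu(z)=\pi_e(n)$.
\end{proof}

\section{Computing the Rogers semilattice}

For a nonempty c.e.\ set $W\subseteq\Omega$, let $\nu_W=\nu\circ h$,
where $h$ is a total computable function with range $W$. Up to
equivalence, this does not depend on $h$. We have $\nu_W\le\nu_V$ if and
only if some partial computable $\psi$ is defined on $W$, maps $W$ into
$V$, and satisfies $\nu(\psi(w))=\nu(w)$ for all $w\in W$.

\begin{lemma}\label{lem:almost}
If $\nu(W)=\nu(V)=\cS$ and $\rho(W)\setminus\rho(V)$ is finite, then
$\nu_W\le\nu_V$.
\end{lemma}

\begin{proof}
Since $\rho$ is finite-to-one, only finitely many $w\in W$ have
$\rho(w)\notin\rho(V)$. Define $\psi$ on these by a finite table, using
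$\nu(V)=\cS$. For any other $w$, search for $v\in V$ with
$\rho(v)=\rho(w)$, which is a c.e.\ condition, and put $\psi(w)=v$. Then
$\nu(v)=\nu(w)$ by Lemma~\ref{lem:equal}.
\end{proof}

For $D\in\cU$, define the c.e.\ set $X_D$ and the numbering $\mu_D$ by
\[
X_D=Z\cup\{u\in\Omega:\tau(u)\in D\},\qquad \mu_D=\nu_{X_D}.
\]
Types do not increase along arrows, and $D$ is a down-set. Hence
\begin{equation}\label{eq:XD}
\rho(X_D)=Z\cup\{z:z\text{ is permanent and }\tau(z)\in D\}.
\end{equation}

\begin{lemma}\label{lem:onto}
For each $D\in\cU$, $\mu_D$ is a $\Sigma^{-1}_a$-computable numbering of
$\cS$.
\end{lemma}

\begin{proof}
It is $\Sigma^{-1}_a$-computable because $\mu_D\le\nu$. By
Lemma~\ref{lem:equal}, it remains to show that $X_D$ meets $[z]$ for
every terminal $z$. This is clear for $z\in Z$. If $z\in B_j$ is
permanent, choose $p\in D\cap C_j$. By \eqref{eq:free}, we can reset an
unexposed coordinate of $z$ to obtain a point of type $p$. This point
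lies in $[z]\cap X_D$.
\end{proof}

\begin{lemma}\label{lem:order}
For $D,D'\in\cU$, we have $\mu_D\le\mu_{D'}$ if and only if
$D\subseteq D'$.
\end{lemma}

\begin{proof}
If $D\subseteq D'$, then $X_D\subseteq X_{D'}$, so $\mu_D\le\mu_{D'}$.

Conversely, suppose that $p\in D\setminus D'$ and that $\varphi_k$ maps
$X_D$ into $X_{D'}$, preserving $\nu$. By Lemma~\ref{lem:arrows}(a),
there is a permanent block $B_j$ with $j>k$ and $C_j=P$. Put
$v=v_{j,p}\in X_D$ and $u=\rho(\varphi_k(v))$. By Lemma~\ref{lem:equal},
$u\in[v]\subseteq B_j$. By \eqref{eq:XD}, $\tau(u)\in D'$, so $u\ne v$.
Since $u\in T(\varphi_k(v))$, some coordinate at which $u$ and $v$
differ is marked, and hence exposed. This contradicts $u\in[v]$.
\end{proof}

\begin{lemma}\label{lem:all}
Every $\Sigma^{-1}_a$-computable numbering $\pi$ of $\cS$ is equivalent
to $\mu_D$ for some $D\in\cU$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greatest}, $\pi=\nu\circ h$ for a total computable
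$h$. Thus $\pi\equiv\nu_W$, where $W$ is the range of $h$. Since
$\nu(W)=\cS$, Lemma~\ref{lem:equal} shows that $\rho(W)$ meets $[z]$ for
every terminal $z$. So $\rho(W)$ contains $Z$ and meets every permanent
block. Let
\[
D=\{p\in P:\rho(W)\text{ contains infinitely many permanent points of
type }p\}.
\]
By Lemma~\ref{lem:arrows}(a) and (c), $D$ is a down-set. Each clause $C$
is assigned to infinitely many permanent blocks, and $\rho(W)$ meets
each of them in a point whose type lies in $C$. Since $C$ is finite, $D$
meets $C$. Hence $D\in\cU$ by \eqref{eq:clause}.

By Lemma~\ref{lem:arrows}(c), $\rho(W)$ contains all but finitely many
permanent points with type in $D$. By the definition of $D$, it contains
only finitely many other permanent points. Together with
$Z\subseteq\rho(W)$ and \eqref{eq:XD}, this shows that $\rho(W)$ and
$\rho(X_D)$ differ by a finite set. Lemmas~\ref{lem:almost}
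and~\ref{lem:onto} now give $\nu_W\equiv\mu_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(i)]
By Lemmas~\ref{lem:onto}, \ref{lem:order} and~\ref{lem:all}, the map
sending $D$ to the degree of $\mu_D$ is an order isomorphism from
$(\cU,\subseteq)$ onto $\cR_a(\cS)$. An order isomorphism preserves
joins, so $\cR_a(\cS)\cong U$ by Lemma~\ref{lem:rep}.
\end{proof}

\end{document}
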